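\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Mock theta functions as Hecke-type sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
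By work of Zwegers, a Hecke-type sum is a combination of mock theta functions with theta series as coefficients, up to a weakly holomorphic modular form. We prove the converse in any number of variables. Such a combination is a linear combination of Hecke-type sums, up to a holomorphic modular form, exactly when it has no exponential singularity at a root of unity. As an application, we determine which triple products of odd modulus turn a seventh order mock theta function into Hecke-type double sums.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hecke-type double sum} is a series
\begin{equation}\label{fabc}
f_{a,b,c}(x,y,q)=\Bigl(\sum_{r,s\geq 0}-\sum_{r,s<0}\Bigr)(-1)^{r+s}x^ry^sq^{a\binom r2+brs+c\binom s2}
\end{equation}
in which the quadratic form in the exponent is indefinite. Throughout, $q=e^{2\pi i\tau}$ with $v=\operatorname{Im}\tau>0$, and we write
\[
(x)_n=\prod_{k=0}^{n-1}(1-xq^k),\qquad j(x,q)=(x)_\infty(q/x)_\infty(q)_\infty .
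\]

Andrews \cite{An} discovered that mock theta functions of orders five and seven become sums of this kind when multiplied by a suitable theta function. Since then, these sums have been the usual link between $q$-hypergeometric series and mock modularity. For instance, Lovejoy and Osburn \cite{LO} used a Bailey pair of Bringmann and Kane \cite{BK} to prove
\begin{equation}\label{LOid}
(q)_\infty\sum_{n\geq k\geq 1}\frac{(-1)_k(q;q^2)_{k-1}(-1)^kq^{n^2+\binom{k+1}2}}{(-q)_n(q)_{n-k}(q)_{2k-1}}=-2q^2f_{3,5,3}(q^5,q^5,q),
\end{equation}
and they deduced that the double sum on the left is a mock theta function.

The passage from Hecke-type sums to mock theta functions is well understood. Zwegers \cite{Zw} found the modular completion of such sums in any number of variables. Explicit formulas for \eqref{fabc} in terms of Appell-Lerch series are due to Hickerson and Mortenson \cite{HM} and Mortenson and Zwegers \cite{MZ}. In the other direction, identities like \eqref{LOid} have been found one family at a time. They are subject to an obvious constraint: a Hecke-type sum has small coefficients, so the theta function must cancel every exponential singularity of the mock theta function. We shall prove that there is no other constraint.

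Let us fix the terminology. All modular forms are on congruence subgroups, and fractional powers of $q$ are allowed. For a rational vector space $V$, let $\cS(V)$ be the space of functions $V\to\mathbb{C}$ which are supported on a lattice and periodic under a lattice. A \emph{theta series of rank $n$} is a series $\theta(\alpha)=\sum_{x\in U}\alpha(x)q^{Q(x)}$, where $(U,Q)$ is a positive definite rational quadratic space of dimension $n$ and $\alpha\in\cS(U)$. If $g$ is a linear combination of series $\sum_{r\in\Q}\beta(r)rq^{br^2}$, with $\beta\in\cS(\Q)$ and $b\in\Q_{>0}$, put
\[
g^*(\tau)=\int_{-\bar\tau}^{i\infty}\frac{\overline{g(-\bar z)}}{\sqrt{-i(z+\tau)}}\,dz .
\]
A \emph{mock theta function} with shadow $g$ is a holomorphic function $M$ such that $M+g^*$ transforms like a modular form of weight $1/2$ and grows at most exponentially at the cusps. Every such $g$ occurs \cite{Za,Zw}. We denote by $\cA_n$ the space of mixed mock modular forms
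\begin{equation}\label{An}
F=W+\theta_1M_1+\cdots+\theta_lM_l,
\end{equation}
where the $M_i$ are mock theta functions, the $\theta_i$ are theta series of rank $n$, and $W$ is a weakly holomorphic modular form of weight $(n+1)/2$.

Next, let $(V,Q)$ be a rational quadratic space of signature $(n,1)$, with bilinear form $B(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $C$ be one of the two components of the cone $Q<0$ in $V\otimes\mathbb{R}$. For $\phi\in\cS(V)$ and rational $c_1,c_2\in C$, define
\begin{equation}\label{H}
H=\frac12\sum_{x\in V}\phi(x)\bigl(\sgn B(x,c_1)-\sgn B(x,c_2)\bigr)q^{Q(x)},
\end{equation}
where $\sgn(0)=0$. We also need the degenerate case
\begin{equation}\label{A}
A=\frac12\sum_{\substack{x\in a_1+\Z\\ y\in a_2+\Z}}\bigl(\sgn(y)+\sgn(x-y)\bigr)e^{2\pi i(b_1x+b_2y)}q^{b(x^2-y^2)},
\end{equation}
in which $c_2$ is isotropic. Here the parameters are rational, $b>0$, and $(a_1-a_2,b_1+b_2)\notin\Z^2$. The terms with $x=y$, if there are any, are summed by Abel's method. The series \eqref{A} are the numerators of Appell-Lerch series. By a \emph{Hecke-type sum in $n+1$ variables} we mean either a series \eqref{H}, or a series \eqref{A} multiplied by a theta series of rank $n-1$.

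Our main result characterizes these sums.

\begin{thm}\label{main}
Let $n\geq 1$. The following conditions on a series $F=\sum a(m)q^m$ are equivalent.
\begin{enumerate}
\item[(i)] $F$ is the sum of a holomorphic modular form of weight $(n+1)/2$ and a linear combination of Hecke-type sums in $n+1$ variables.
\item[(ii)] $F\in\cA_n$, and $|a(m)|\leq e^{o(\sqrt m)}$ as $m\to\infty$.
\item[(iii)] $F\in\cA_n$, and $|F(r+iv)|\leq e^{o(1/v)}$ as $v\to0$ for each rational $r$.
\end{enumerate}
\end{thm}

In particular, take $F=\eta^nM$, where $\eta=q^{1/24}(q)_\infty$. Then a mock theta function $M$ has an expansion of type (i) with denominator $\eta^n$ if and only if its exponential rate of growth at each root of unity is at most that of $(q)_\infty^{-n}$. We point out that Theorem \ref{main} is an existence statement. It does not identify the modular form in (i), and it does not decide which $q$-hypergeometric series belong to $\cA_n$.

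The closest earlier results come from holomorphic projection. Imamo\u{g}lu, Raum and Richter \cite{IRR} and Mertens \cite{Me} considered products and Rankin-Cohen brackets of a mock theta function and a unary theta function. When there are no poles, they expressed these as a quasimodular form plus a double sum with polynomial weights. Further identities of this kind were recently proved in \cite{BGKR}. These results require weight at least $2$, whereas the classical identities and \eqref{LOid} have weight $1$.

The proof of Theorem \ref{main} treats a Hecke-type sum as a geodesic segment in hyperbolic space whose shadow is its boundary, as in \cite{FK}. The question becomes whether a weighted sum of points is a boundary. This is easy in five or more variables. In fewer variables there are obstructions, indexed by class group and spinor characters, and we must show that the growth condition removes all of them. In three variables, a single quadratic space carries more obstructions than growth can detect. There we pass from one space to another by means of Hecke's observation \cite{He} that a form of weight one, such as $\eta^2$, can be a theta series for two different imaginary quadratic fields.

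We record two consequences for double sums. The first is a gap in the possible rates of growth.

\begin{cor}\label{gap}
Let $F=\sum a(m)q^m\in\cA_1$. Either there is a $\delta>0$ such that $|a(m)|>e^{\delta\sqrt m}$ for infinitely many $m$, or $a(m)=O(m^\epsilon)$ for every $\epsilon>0$.
\end{cor}

The second concerns Ramanujan's seventh order function
\[
\mathcal{F}_0(q)=\sum_{n\geq0}\frac{q^{n^2}}{(q^{n+1})_n}.
\]

\begin{cor}\label{seventh}
Let $k\geq3$ be odd and $0<\ell<k$. The series
\[
q^{\frac{(k-2\ell)^2}{8k}-\frac1{168}}\,j(q^\ell,q^k)\,\mathcal{F}_0(q)
\]
is the sum of a holomorphic modular form of weight one and a linear combination of Hecke-type sums in two variables if and only if $k\leq21$. In that case its coefficients are $O(m^\epsilon)$.
\end{cor}

\noindent The case $k=3$ is the expansion of $(q)_\infty\mathcal{F}_0(q)$ found in \cite{An}.

Section 2 contains what we need about indefinite theta series, the Weil representation and forms of weight one. Theorem \ref{main} and its corollaries are proved in Section 3.

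\section{Preliminaries}

We begin with completions. Let $\cW_n$ be the span of the products $\theta\bar g$, with $\theta$ of rank $n$ and $g$ as in the introduction. For $s=\sum\theta_i\bar g_i\in\cW_n$, put $s^*=\sum\theta_ig_i^*$. This is well defined, because products of linearly independent holomorphic functions with linearly independent antiholomorphic functions are linearly independent. We have $\sqrt{2v}\,\partial s^*/\partial\bar\tau=s$. We say that a holomorphic function $F$ has \emph{shadow} $s$ if $F+s^*$ transforms like a modular form of weight $(n+1)/2$.

For $V$ of signature $(n,1)$ and $c\in\pm C$, set $\lambda_c(x)=B(x,c)/\sqrt{-Q(c)}$ and
\[
s_c(\phi)=\frac{i}{2\sqrt2}\sum_{x\in V}\phi(x)\lambda_c(x)e^{-\pi v\lambda_c(x)^2}q^{Q(x)}.
\]
Suppose that $c$ is rational with $Q(c)=-b$, and that $\phi=\alpha\otimes\beta$ with respect to $V=c^\perp\oplus\Q c$. Then
\begin{equation}\label{product}
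s_c(\alpha\otimes\beta)=-i\sqrt{b/2}\;\theta(\alpha)\sum_{r\in\Q}\beta(r)\,r\,\overline{q^{br^2}}.
\end{equation}
Thus $\cW_n$ is spanned by the functions $s_c(\phi)$ with $c$ rational, as $V$ varies.

\begin{thm}[Zwegers {\cite[Chapters 1 and 2]{Zw}}]\label{zw}
\leavevmode
\begin{enumerate}
\item For any $c_1,c_2\in C$, rational or not, the function
\[
\widehat H=\frac12\sum_{x\in V}\phi(x)\Bigl(\erf\bigl(\sqrt{\pi v}\,\lambda_{c_1}(x)\bigr)-\erf\bigl(\sqrt{\pi v}\,\lambda_{c_2}(x)\bigr)\Bigr)q^{Q(x)}
\]
transforms with weight $(n+1)/2$ on a congruence subgroup depending only on $\phi$. It is bounded at every cusp, and
\[
\sqrt{2v}\,\frac{\partial\widehat H}{\partial\bar\tau}=s_{c_1}(\phi)-s_{c_2}(\phi).
\]
If $c_1$ and $c_2$ are rational, then $\widehat H=H+(s_{c_1}(\phi)-s_{c_2}(\phi))^*$.
\item In \eqref{A}, let $Q=b(x^2-y^2)$ and $c=(0,-1)$. Let $\phi=e^{2\pi i(b_1x+b_2y)}$ on $(a_1,a_2)+\Z^2$, and $\phi=0$ elsewhere. Then $A+s_c(\phi)^*$ transforms with weight $1$ and is bounded at every cusp.
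\end{enumerate}
\end{thm}

The function in (2) is Zwegers' $\vartheta(z_2)\tilde\mu(z_1,z_2)$ at torsion points, up to normalization and a rescaling of $\tau$. This is seen by expanding his Lambert series geometrically. The condition $(a_1-a_2,b_1+b_2)\notin\Z^2$ says that $z_1$ is not a pole. In both parts, boundedness holds because $\SL_2(\Z)$ takes these functions to combinations of functions of the same shape.

For $s\in\cW_n$ and a cusp form $h$ of weight $(3-n)/2$, let $\langle s,h\rangle$ be the mean value of the invariant function $v^{3/2}sh$ over a modular curve. As in \cite{BF}, Stokes' theorem applied to $\Phi h\,d\tau$ gives
\begin{equation}\label{stokes}
\Bigl\langle\sqrt{2v}\,\frac{\partial\Phi}{\partial\bar\tau},h\Bigr\rangle=0
\end{equation}
whenever $\Phi$ has weight $(n+1)/2$ and is bounded at every cusp.

We turn to the Weil representation, for which we refer to \cite{Ge}. Let $\A$ be the ring of \emph{finite} adeles. We identify $\cS(V)$ with the space of Schwartz-Bruhat functions on $V\otimes\A$, which is the restricted tensor product of the spaces $\cS(V_p)$. Let $G=\SO(V)$. The group $G(\A)$ acts by $g\phi(x)=\phi(g^{-1}x)$, and this action commutes with that of the metaplectic double cover $\Mp$ of $\SL_2(\A)$. At a prime $p$, the latter action has the following properties.
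\begin{itemize}
\item The upper unipotent element $n(z)$ multiplies $\phi(x)$ by $\psi_p(zQ(x))$, where $\psi_p$ is a fixed additive character.
\item An element above $\operatorname{diag}(a,a^{-1})$ sends $\phi(x)$ to $\zeta|a|_p^{\dim V/2}\phi(ax)$. The root of unity $\zeta$ depends on $V$ only through its dimension and determinant.
\end{itemize}
If $\dim V$ is odd, the representation is \emph{genuine}, which means that the nontrivial element above $1$ acts by $-1$. The group $\Mp$ also acts on the functions which transform with a given weight under some congruence subgroup. The maps $\alpha\mapsto\theta(\alpha)$ and $\phi\mapsto v^{3/2}s_c(\phi)$ are equivariant, in weights $n/2$ and $(n-3)/2$ respectively. In this way $\cW_n$ is a smooth representation of $\Mp$.

For a smooth representation $\Pi$ and $w\in\Q_p$, let $J_w\Pi$ be the largest quotient on which $n(z)$ acts by $\psi_p(wz)$. We use three standard facts \cite{BZ}. The functor $J_w$ is exact. A vector killed by every $J_w$ is zero. Finally, $J_w\cS(V_p)$ is the space of Schwartz-Bruhat functions on $\{Q=w\}$.

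Let $S$ be a finite set of primes and $\Q_S=\prod_{p\in S}\Q_p$. For $w\in\Q_S$ we write $J_w$ for the composite of the functors $J_{w_p}$. If $\xi$ is a character of $G(\Q_S)$ of finite order, let $\Pi_S(\xi)$ be the largest quotient of $\cS(V\otimes\Q_S)$ on which $G(\Q_S)$ acts by $\xi$. Suppose that $Q(x)\in\Q_S^\times$ and that $\xi$ is trivial on the stabilizer $G_x$. Then we have the orbital integral
\[
O_x(\phi)=\int_{G_x\backslash G}\xi(g)^{-1}\phi(g^{-1}x)\,dg .
\]
We use the same notation over $\A$.

\begin{lem}\label{jacquet}
Let $\dim V$ be $2$ or $3$, and let $w$ range over $\Q_S^\times$.
\begin{enumerate}
\item We have $J_w\Pi_S(\xi)=0$ unless $w=Q(x)$ for some $x$ such that $\xi$ is trivial on $G_x$. In that case $O_x$ identifies $J_w\Pi_S(\xi)$ with $\mathbb{C}$.
\item Let $\Pi$ be either a genuine smooth representation of $\Mp$, or $\Pi_S(\xi)$ with $\dim V=2$. A vector of $\Pi$ which is killed by all the $J_w$ is zero.
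\end{enumerate}
\end{lem}

\begin{proof}
By Witt's theorem, the set $\{Q=w\}$ is empty or a single orbit. This gives (1).

In (2) we may treat one prime at a time. Let $e$ be killed by all $J_w$ with $w\neq0$. Then $n(z)e-e$ is killed by every $J_w$, including $J_0$, so $e$ is fixed by all $n(z)$. The stabilizer of $e$ is also open, so it maps onto $\SL_2(\Q_p)$. As the double cover does not split, the stabilizer contains the whole local metaplectic group. In the genuine case this forces $e=0$.

Now let $\dim V=2$. The set $\{Q=0\}$ consists of the origin and possibly two punctured lines. Each of these orbits contributes at most one dimension to $J_0\Pi$, and dilation by $p$ acts on that contribution by a root of unity. The eigenvalues of $\operatorname{diag}(p,p^{-1})$ on $J_0\Pi$ therefore have absolute value $1/p$. So $e$ is killed by $J_0$ too, and $e=0$.
\end{proof}

We also need some facts about the spinor norm $\nu$ \cite{OM}. An anisotropic plane $U$ has the form $(K,aN)$, where $K=\Q(\sqrt{-\det U})$ and $N$ is the norm. We call $K$ the \emph{field} of $U$. The group $\SO(U)$ consists of the elements $z/\bar z$, and $\nu(z/\bar z)=N(z)$. If $V$ is indefinite of dimension at least $3$, then $\nu$ is surjective onto the square classes, over $\Q$ and over each $\Q_p$. By strong approximation, its kernel in $G(\Q)$ is dense in its kernel in $G(\A)$. We write $\chi_E$ for the quadratic character attached to a quadratic field $E$.

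Suppose that $V$ is anisotropic, and is either a positive definite plane or of signature $(n,1)$ with $n\leq3$. For $\gamma\in G(\Q)$, put $\varepsilon(\gamma)=-1$ if $V$ is indefinite and $\gamma C=-C$, and put $\varepsilon(\gamma)=1$ otherwise. Let $G^+$ be the kernel of $\varepsilon$. Let $\cP(V)$ be the quotient of $\cS(V)$ by the relations $\gamma\phi=\varepsilon(\gamma)\phi$.

\begin{lem}\label{decomp}
We have $\cP(V)=\bigoplus_\xi\cP(V)_\xi$. Here $\xi$ runs over the characters of $G(\A)$ of finite order which extend $\varepsilon$, and $\cP(V)_\xi$ is the largest quotient of $\cS(V)$ on which $G(\A)$ acts by $\xi$. If $\dim V\geq3$, these characters are the $\chi_E\circ\nu$ with $E$ imaginary quadratic.
\end{lem}

\begin{proof}
Stabilizers in $\cS(V)$ are open, so $g\phi$ and $\phi$ have the same class whenever $g$ is in the closure of $G^+$. This closure contains the commutator subgroup of $G(\A)$. That is trivial in dimension $2$, and follows from strong approximation otherwise. Hence $G(\A)$ acts on $\cP(V)$ through an abelian group, which is profinite by the finiteness of class numbers. This gives the decomposition. The last assertion follows from $\varepsilon=\sgn\circ\,\nu$ and the surjectivity of $\nu$.
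\end{proof}

We write $\cP(V)_E$ for the component belonging to $\chi_E\circ\nu$.

Finally, let $\cM_1$ be the space of all holomorphic modular forms of weight one. It is spanned by the forms $h(u\tau)$, where $u\in\Q_{>0}$ and $h$ is a cuspidal or Eisenstein newform. Each such $h$ has an Artin representation $\rho_h$ \cite{DS}. Collecting terms according to $\varrho=\operatorname{Ad}^0\rho_h$, we get
\begin{equation}\label{M1}
\cM_1=\bigoplus_\varrho\cM_1[\varrho].
\end{equation}
Let $U$ be a plane with field $K$ and let $\xi$ be as in Lemma \ref{decomp}. Then $\tilde\xi(z)=\xi(z/\bar z)$ is the finite part of a Hecke character of $K$, which is totally odd if $K$ is real. Put
\[
\varrho(K,\xi)=\chi_K\oplus\Ind_K^{\Q}\tilde\xi .
\]

\begin{prop}[see \cite{He,ST,LL}]\label{weightone}
\leavevmode
\begin{enumerate}
\item Let $h\in\cM_1$. If $h$ or $v\bar h$ lies in the image of an $\Mp$-equivariant map on $\cP(U)_\xi$, then $h\in\cM_1[\varrho(K,\xi)]$.
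\item Let $K\neq E$ be imaginary quadratic fields. Then $\cM_1[\chi_K\oplus\chi_E\oplus\chi_K\chi_E]$ is the sum of the spaces $\theta(\cP(U)_{\chi_K\circ\nu})$, where $U$ runs over the positive definite planes with field $E$.
\end{enumerate}
\end{prop}

\begin{proof}
For almost all $p$, an element of $\cP(U)_\xi$ is a spherical Hecke eigenvector for $\SL_2(\Q_p)$. It belongs to the principal series induced from $\xi_p$ if $p$ splits in $K$, and from $\chi_{K,p}$ if $p$ is inert. In both cases the Satake parameter is the Frobenius class in $\varrho(K,\xi)$. The Satake parameter on $\cM_1[\varrho]$ is the Frobenius class in $\varrho$, so (1) follows from Chebotarev's theorem.

In (2), each $\rho_h$ which occurs is irreducible and isomorphic to $\rho_h\otimes\chi_E$, so it is induced from $E$. Hence $h$ is a combination of theta series of planes with field $E$. By (1) and \eqref{M1}, the only components needed are those with $\Ind_E^\Q\tilde\xi=\chi_K\oplus\chi_K\chi_E$. This means that $\xi=\chi_K\circ\nu$.
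\end{proof}

\section{Proof of Theorem \ref{main}}

The theorem rests on the following description of the shadows of Hecke-type sums. Its hypothesis is empty when $n\geq3$.

\begin{prop}\label{key}
Let $s\in\cW_n$, and suppose that $\langle s,h\rangle=0$ for every cusp form $h$ of weight $(3-n)/2$. Then $s$ is the shadow of a linear combination of Hecke-type sums in $n+1$ variables.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
Suppose that (i) holds. The coefficients of $F$ are polynomially bounded. By Theorem \ref{zw} and \eqref{product}, $F$ has a shadow $\sum\theta_i\bar g_i$. Choose mock theta functions $M_i$ with shadows $g_i$. Then $F-\sum\theta_iM_i$ is a weakly holomorphic modular form, so (ii) holds. It is clear that (ii) implies (iii).

Suppose that (iii) holds. Write $F$ as in \eqref{An}, let $s=\sum\theta_i\bar g_i$ be its shadow, and put $\widehat F=F+s^*$. At each cusp, $\widehat F$ is a Laurent series in a root of $q$ plus a function tending to $0$. Suppose that this Laurent series has a pole, and represent the cusp by a rational number $r$. Then $|\widehat F(r+iv)|\geq e^{\delta/v}$ for some $\delta>0$ and all small $v$. Since $s^*(r+iv)$ is bounded by a power of $1/v$, this contradicts (iii). So $\widehat F$ is bounded at every cusp.

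By \eqref{stokes} and Proposition \ref{key}, there is a combination $F_1$ of Hecke-type sums with shadow $s$. Now $F-F_1=\widehat F-(F_1+s^*)$ is holomorphic, modular and bounded at every cusp. This gives (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\cB\subset\cW_n$ be spanned by the following functions, where $V$ runs over all spaces of signature $(n,1)$ and the vectors $c,c_1,c_2\in C$ are rational:
\[
s_{c_1}(\phi)-s_{c_2}(\phi)\quad\text{for any $V$},\qquad s_c(\phi)\quad\text{for isotropic $V$}.
\]

We first check that every element of $\cB$ is the shadow of a combination of Hecke-type sums. For the first kind of generator this is Theorem \ref{zw}(1). If $V$ is isotropic and $Q(c)=-b$, then $c^\perp$ represents $b$. So $V$ is the orthogonal sum of a positive definite space and the plane $b(x^2-y^2)$, with $c=(0,-1)$. By linearity we may take $\phi=\phi'\otimes\alpha_1\otimes\alpha_2$, where $\alpha_j(x)=e^{2\pi ib_jx}$ on $a_j+\Z$ and $\alpha_j=0$ elsewhere.

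If $(a_1-a_2,b_1+b_2)\notin\Z^2$, we apply Theorem \ref{zw}(2). If not, we replace $\alpha_1(x)$ by $\alpha_1(-x)$, which does not change $s_c(\phi)$. If the condition fails again, then all four parameters lie in $\frac12\Z$, and $\alpha_1$ and $\alpha_2$ are proportional and either both even or both odd. Then $s_c(\phi)=0$ by \eqref{product}.

It remains to show that $s\in\cB$. Note that $\cB$ is orthogonal to cusp forms, by \eqref{stokes}. It is also stable under $\Mp$, so
\[
\cC=\cW_n/\cB
\]
is a smooth representation of $\Mp$. If $n\geq4$, then every $V$ is isotropic by Meyer's theorem, and $\cC=0$. From now on, $n\leq3$ and $V$ is anisotropic.

For a rational isometry $\gamma$ we have $s_c(\gamma\phi)=s_{\gamma^{-1}c}(\phi)$, and also $s_{-c}=-s_c$. Hence $s_c$ induces an equivariant map
\[
s_V:\cP(V)\longrightarrow\cC
\]
which does not depend on the rational vector $c\in C$. The images of these maps span $\cC$.

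\medskip
\noindent\emph{The case $n=3$.} We show that $s_V$ vanishes on each $\cP(V)_E$. The argument is the one used for spinor exceptions of ternary forms \cite{Kn,SP}.

There are a prime $p$ which splits in $E$ and a rational $c\in C$ such that $c^\perp$ is anisotropic over $\Q_p$. To see this, let $d=\det V<0$. The space $V$ is anisotropic at some prime, and $d$ is a square there. If $E=\Q(\sqrt d)$, take this prime and any $c$. Otherwise, take a large prime $p$ which splits in $E$ and is inert in $\Q(\sqrt d)$. Then
\[
V_p\cong\langle1,-1,1,-d\rangle\cong\langle-p\rangle\oplus\langle p,1,-d\rangle,
\]
and the last summand is anisotropic. Choose $c\in C$ close $p$-adically to a generator of the first summand.

Let $U=c^\perp$, $G'=\SO(U)$ and $\xi=\chi_E\circ\nu$. Fix a compact open fundamental domain for $G'(\Q)\backslash G'(\A)$ and give it volume $1$. For $\alpha\in\cS(U)$, let $\alpha'$ be the integral of $\xi(g)\,g\alpha$ over this domain. Since $\nu$ is surjective on each $G'(\Q_p)$, orthogonality of characters shows that the class of $\alpha'\otimes\beta$ is the $E$-component of the class of $\alpha\otimes\beta$.

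The $G'(\Q)$-orbit of a vector $x\in U$ contributes
\[
q^{Q(x)}\int_{G'_x(\Q)\backslash G'(\A)}\xi(g)\alpha(g^{-1}x)\,dg
\]
to $\theta(\alpha')$. This vanishes if $\xi$ is nontrivial on $G'_x(\A)$, which is clear for $x=0$. For $x\neq0$, the orthogonal complement of $x$ in $U$ is anisotropic at $p$. Its field $K$ is therefore different from $E$, and $\chi_E$ is nontrivial on the norms from $K$. Thus $\theta(\alpha')=0$, and $s_c(\alpha'\otimes\beta)=0$ by \eqref{product}. We conclude that $\cC=0$.

\medskip
\noindent\emph{Averaging, for $n=1$ and $n=2$.} Let $\D=\{c\in C:Q(c)=-1\}$, with its hyperbolic metric. Let $\Gamma\subset G^+$ be a torsion-free congruence subgroup which fixes $\phi$. The quotient $\Gamma\backslash\D$ is compact. We average $s_c(\phi)$ over it and unfold.

The vector $x=0$ contributes nothing. If $Q(x)>0$, the reflection in $x$ acts on $\Gamma_x\backslash\D$ and changes the sign of $\lambda_c(x)$, so again there is no contribution. If $Q(x)=-m<0$, put $\varepsilon(x)=\pm1$ according as $x\in\pm C$. Then $\lambda_c(x)=-2\varepsilon(x)\sqrt m\cosh\rho$, where $\rho$ is the distance from $c$ to $\varepsilon(x)x/\sqrt m$. Moreover
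\[
\int_\D\cosh\rho\;e^{-4\pi mv\sinh^2\rho}\,dc=\int_{\mathbb{R}^n}e^{-4\pi mv|z|^2}\,dz=(4mv)^{-n/2}.
\]
The average is therefore
\begin{equation}\label{average}
v^{-n/2}\,\overline{h_\phi}:=\kappa_n\,v^{-n/2}\sum_{m>0}m^{(1-n)/2}r_\phi(m)\,\overline{q^m},
\end{equation}
where $\kappa_n\neq0$ depends only on $n$, and
\[
r_\phi(m)=\frac1{\vol(\Gamma\backslash\D)}\sum_{\substack{x\in\Gamma\backslash V\\ Q(x)=-m}}\varepsilon(x)\phi(x).
\]
Averaging is $\Mp$-equivariant and factors through $\cP(V)$. So $h_\phi$ is a modular form of weight $(3-n)/2$. It is a cusp form, since \eqref{average} has no constant term for any $\phi$.

By Theorem \ref{zw}(1) and \eqref{stokes}, the pairing $\langle s_c(\phi),h\rangle$ is independent of $c\in\D$. It is therefore the Petersson product of $h$ and $h_\phi$. Now write the class of $s$ in $\cC$, in any way, as a finite sum $\sum_Vs_V(\phi_V)$. The hypothesis says that $\sum_Vh_{\phi_V}$ is orthogonal to all cusp forms. Hence
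\begin{equation}\label{vanish}
\sum_Vh_{\phi_V}=0 .
\end{equation}

We shall use \eqref{vanish} in adelic form. Let the class of $\phi$ lie in $\cP(V)_\xi$, and let $x\in C$ be rational with $Q(x)=-m$. Take a small compact open subgroup $\mathcal{K}\subset G(\A)$ and representatives $g_j$ for $G^+\backslash G(\A)/\mathcal{K}$. For each $j$ we have $r_\phi(m)=\xi(g_j)^{-1}r_{g_j\phi}(m)$. Weight these equations by the corresponding volumes and add them. By Witt's theorem, the right side becomes twice the sum of $\xi(g)^{-1}\phi(g^{-1}x)$ over $G_x(\Q)\backslash G(\A)/\mathcal{K}$. It follows that
\begin{equation}\label{orbital}
r_\phi(m)=\begin{cases}\kappa\,O_x(\phi)&\text{if $\xi$ is trivial on $G_x(\A)$,}\\ 0&\text{otherwise,}\end{cases}
\end{equation}
where $\kappa>0$ depends only on $V$ and the line $\Q x$.

\medskip
\noindent\emph{The case $n=1$.} We may take the planes $V$ in \eqref{vanish} to be pairwise non-isometric. A reflection which preserves $C$ changes neither $s_V(\phi)$ nor $h_\phi$, and it exchanges $\cP(V)_\xi$ with $\cP(V)_{\xi^{-1}}$. All such reflections act in the same way on $\cP(V)$. So we may assume that, for each field, only one character from each pair $\xi^{\pm1}$ occurs. We may also assume that the components with $\xi^2=1$ are fixed by these reflections.

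The field $K$ of $V$ is real, and $\chi_K$ is the only even character contained in $\varrho(K,\xi)$. Hence $\varrho(K,\xi)$ determines $K$ and $\xi^{\pm1}$. Also, two non-isometric planes with the same field represent no common nonzero number. By Proposition \ref{weightone}(1) and \eqref{M1}, each component of \eqref{vanish} therefore vanishes separately. It is enough to prove that a single component $\phi\in\cP(V)_\xi$ with $h_\phi=0$ is zero.

Identify $V$ with $(K,aN)$. Represent $\phi$ by $\phi_S\otimes\bigotimes_{p\notin S}\mathbf{1}_{\mathcal{O}_p}$, where $\mathcal{O}_p=\mathcal{O}_K\otimes\Z_p$ and $S$ contains all primes ramified for $K$ or $\xi$. The stabilizers $G_x$ are trivial, so \eqref{orbital} gives
\begin{equation}\label{euler}
O_x(\phi_S)\prod_{p\notin S}O_x(\mathbf{1}_{\mathcal{O}_p})=0\qquad(x\in K\cap C).
\end{equation}
The factor at $p\notin S$ equals $1$ if $x$ is a unit at $p$. It equals $1+\tilde\xi(\mathfrak p)^{-1}$ if $p=\mathfrak p\bar{\mathfrak p}$ splits and $x\mathcal{O}_p=\mathfrak p\mathcal{O}_p$.

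By Lemma \ref{jacquet}, we must show that $O_x(\phi_S)=0$ for all $x\in(K\otimes\Q_S)^\times$. This function of $x$ is invariant under an open subgroup, so we may take $x\in K\cap C$. Let $\mathfrak c$ be the narrow ray class of the prime-to-$S$ part of the ideal $(x)$, for a sufficiently divisible modulus supported on $S$. Without changing $O_x(\phi_S)$, we may alter $x$ so that this part becomes any ideal in $\mathfrak c$. Every ray class contains infinitely many primes of degree one. There are three cases.
\begin{itemize}
\item If $\tilde\xi(\mathfrak c)\neq-1$, take the ideal to be such a prime. Then \eqref{euler} gives $O_x(\phi_S)=0$.
\item If $\tilde\xi(\mathfrak c)=-1$ and $\xi^2\neq1$, take it to be a product $\mathfrak p_1\mathfrak p_2$ of two such primes, with different norms and with $\tilde\xi(\mathfrak p_1)\neq\pm1$. Then $\tilde\xi(\mathfrak p_2)\neq-1$, and \eqref{euler} applies again.
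\item If $\tilde\xi(\mathfrak c)=-1$ and $\xi^2=1$, use the reflection $\sigma(z)=(x/\bar x)\bar z$. It fixes $x$, so it preserves $C$ and $O_x(\sigma\phi_S)=O_x(\phi_S)$. It multiplies the nonzero class of $\bigotimes_{p\notin S}\mathbf{1}_{\mathcal{O}_p}$ by $\prod_{p\notin S}\xi_p(x/\bar x)=\tilde\xi(\mathfrak c)=-1$. Since $\sigma$ fixes the class of $\phi$, we get $\sigma\phi_S=-\phi_S$ in $\Pi_S(\xi)$. Hence $O_x(\phi_S)=0$.
\end{itemize}
This settles the case $n=1$.

\medskip
\noindent\emph{The case $n=2$.} For an imaginary quadratic field $E=\Q(\sqrt{d_E})$, define the square class
\[
t(V,E)=-d_E\det V .
\]
The plane $x^\perp$ has field $E$ exactly when $Q(x)$ lies in this class. By the Hasse-Minkowski theorem, such an $x$ exists if and only if no prime at which $V$ is anisotropic splits in $E$. We then say that $E$ \emph{occurs} in $V$. The main step is the following exchange of fields: if $K$ occurs in $V$, then for every $E$,
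\begin{equation}\label{exchange}
s_V\bigl(\cP(V)_E\bigr)\subset\sum_{t(V',K)=t(V,E)}s_{V'}\bigl(\cP(V')_K\bigr).
\end{equation}

To prove this we may assume that $K\neq E$. Choose a rational $c\in C$ such that $U=c^\perp$ has field $K$, and let $b=-Q(c)$. The natural map
\[
\cP(U)\otimes\cS(\Q c)\longrightarrow\cP(V)
\]
is surjective and $\SO(U)(\A)$-equivariant. The characters $\chi_{E'}\circ\nu$, with $E'$ imaginary, have distinct restrictions to $\SO(U)(\A)$, because a product of two odd characters cannot equal $\chi_K$. Therefore $\cP(V)_E$ is exactly the image of $\cP(U)_{\chi_E\circ\nu}\otimes\cS(\Q c)$.

Let $\alpha\in\cP(U)_{\chi_E\circ\nu}$. By Proposition \ref{weightone}(1), $\theta(\alpha)\in\cM_1[\chi_K\oplus\chi_E\oplus\chi_K\chi_E]$. By part (2), we can write $\theta(\alpha)=\sum\theta(\alpha')$, with $\alpha'\in\cP(U')_{\chi_K\circ\nu}$ and $U'$ of field $E$. Put $V'=U'\oplus\Q c$. Then \eqref{product} gives
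\[
s_c(\alpha\otimes\beta)=\sum s_c(\alpha'\otimes\beta).
\]
The terms with $V'$ isotropic lie in $\cB$. For the others, the preceding paragraph shows that $\alpha'\otimes\beta\in\cP(V')_K$. Finally, $t(V,E)$ and $t(V',K)$ are both equal to $-bd_Kd_E$. This proves \eqref{exchange}.

We deduce that, for every prime $p$ and every $w\in\Q_p^\times$,
\begin{equation}\label{support}
J_w\,s_V\bigl(\cP(V)_E\bigr)=0\qquad\text{unless}\quad w\in t(V,E)\,\Q_p^{\times2}.
\end{equation}
Indeed, apply \eqref{exchange} with a field $K$ in which $p$ does not split. Let $x\in V'_p$ have $Q(x)=w$. The spinor norms on the stabilizer of $x$ are the norms from the quadratic algebra $\Q_p[X]/(X^2+w\det V')$. The nontrivial character $\chi_{K,p}$ is trivial on them only if this algebra is $K\otimes\Q_p$, that is, only if $w\in t(V',K)\Q_p^{\times2}$. Now \eqref{support} follows from Lemma \ref{jacquet}(1) and the exactness of $J_w$.

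We return to $s$. Given finitely many spaces, there is a single field $K$ which occurs in all of them. By \eqref{exchange}, we may therefore write the class of $s$ as
\[
\sum_Vs_V(\phi_V),\qquad\phi_V\in\cP(V)_K,
\]
with new, pairwise non-isometric spaces $V$. We show that every term is zero. The representation $\cC$ is genuine. So by Lemma \ref{jacquet}(2) and \eqref{support}, it suffices to find a finite set $S$ such that
\begin{equation}\label{goal}
J_w\text{ kills }\phi_V\text{ for all }w\in t(V,K)\,\Q_S^{\times2}.
\end{equation}

If $K$ does not occur in $V$, then $V$ fails to represent $t(V,K)$ at some prime. Then \eqref{goal} holds as soon as $S$ contains that prime, and $h_{\phi_V}=0$ by \eqref{orbital}. We discard these spaces.

For the others, \eqref{orbital} shows that $r_{\phi_V}(m)=0$ unless $-m$ lies in the class $t(V,K)$. So \eqref{vanish} holds for each square class separately. Fix a negative rational number $t$, and consider the spaces with $t(V,K)=t$. They have the same determinant, and each has the form
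\[
V=(K,a_VN)\oplus\Q x_V,\qquad a_V>0,\quad x_V\in C,\quad Q(x_V)=t .
\]
Choose $S$ to contain $2$, the primes ramified in $K$, and the primes occurring in $t$ and the $a_V$. Enlarge it so that each $\phi_V$ is represented by the product of a function $\phi_{V,S}$ and the characteristic functions of the self-dual lattices $\mathcal{O}_p\oplus\Z_px_V$ for $p\notin S$. The orbital integrals of these characteristic functions at $x_V$ equal $1$. For $u\in\Q_S^\times$, put
\[
\Phi_V(u)=O_{ux_V}(\phi_{V,S}).
\]
By Lemma \ref{jacquet}(1), condition \eqref{goal} holds if $\Phi_V=0$.

Let $u\in\Q_{>0}$. Apply to \eqref{vanish} an element of $\Mp$ which lies above $\operatorname{diag}(u^{-1},u)$ at the primes outside $S$ occurring in $u$, and is trivial elsewhere. This multiplies the lattices at those primes by $u$, and introduces a nonzero scalar which is the same for all $V$. Taking the coefficient at $m=-tu^2$ and using \eqref{orbital}, we obtain
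\begin{equation}\label{relation}
\sum_V\kappa_V\Phi_V(u)=0,
\end{equation}
with constants $\kappa_V>0$ independent of $u$. The functions $\Phi_V$ are locally constant and $\Q_{>0}$ is dense in $\Q_S^\times$. Hence \eqref{relation} holds for all $u\in\Q_S^\times$.

The product of the reflections in $x_V$ and in $1\in K$ sends $x_V$ to $-x_V$ and has spinor norm $ta_V$. Consequently, changing the sign of $u_p$ multiplies $\Phi_V(u)$ by $\chi_{K,p}(ta_V)$. Suppose that two spaces $V$ and $V'$ give the same signs at all $p\in S$. Then $a_V/a_{V'}$ is everywhere a local norm from $K$, hence a global norm, and $V\cong V'$. So the functions in \eqref{relation} transform under distinct characters of $\{\pm1\}^S$, and each of them is zero. This proves \eqref{goal}, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
If the first alternative fails, then $F$ satisfies condition (ii) of Theorem \ref{main}, and hence condition (i). In a Hecke-type sum on an isotropic plane, the coefficient of $q^m$ is bounded by a multiple of a divisor function. On an anisotropic plane, the vectors which occur lie in finitely many fundamental domains for the units, so the coefficient is bounded by a multiple of the number of ideals of a given norm. Both bounds are $O(m^\epsilon)$. The same bound holds for holomorphic forms of weight one, by \cite{DS}.
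\end{proof}

\begin{proof}[Proof of Corollary \ref{seventh}]
The series is $\theta_\ell M$, where $M=q^{-1/168}\mathcal{F}_0(q)$ and
\[
\theta_\ell=\sum_{r\in\Z}(-1)^rq^{(2kr+2\ell-k)^2/8k}.
\]
For odd $k$, the span of the $\theta_\ell$ is stable under $\SL_2(\Z)$ in weight $1/2$, and all exponents are at least $1/8k$. By \cite[Chapter 4]{Zw}, the completion of $M$ is a component of a vector-valued form for $\SL_2(\Z)$ whose only polar term is $q^{-1/168}$. If $k\leq21$, the completion of $\theta_\ell M$ is therefore bounded at every cusp. Condition (iii) of Theorem \ref{main} follows, and we apply that theorem and Corollary \ref{gap}.

As $q=e^{-t}\to1$, the same transformation laws give
\[
\theta_\ell\asymp t^{-1/2}e^{-\pi^2/2kt},\qquad M\asymp t^{-1/2}e^{\pi^2/42t}.
\]
So condition (iii) fails at $r=0$ when $k>21$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An}
G.E. Andrews, \emph{The fifth and seventh order mock theta functions}, Trans. Amer. Math. Soc. {\bf 293} (1986), 113--134.

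\bibitem{BZ}
I.N. Bernstein and A.V. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys {\bf 31} (1976), no. 3, 1--68.

\bibitem{BGKR}
J.G. Bradley-Thrush, F. Garvan, J. Kalita and L. Rolen, \emph{Some convolution identities for mock modular forms arising from the theory of holomorphic projection}, arXiv:2608.13324.

\bibitem{BK}
K. Bringmann and B. Kane, \emph{Multiplicative $q$-hypergeometric series arising from real quadratic fields}, Trans. Amer. Math. Soc. {\bf 363} (2011), 2191--2209.

\bibitem{BF}
J.H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. {\bf 125} (2004), 45--90.

\bibitem{DS}
P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids 1}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 507--530.

\bibitem{FK}
J. Funke and S. Kudla, \emph{Mock modular forms and geometric theta functions for indefinite quadratic forms}, J. Phys. A {\bf 50} (2017), 404001.

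\bibitem{Ge}
S. Gelbart, \emph{Weil's Representation and the Spectrum of the Metaplectic Group}, Lecture Notes in Math. {\bf 530}, Springer, Berlin, 1976.

\bibitem{He}
E. Hecke, \emph{Zur Theorie der elliptischen Modulfunktionen}, Math. Ann. {\bf 97} (1927), 210--242.

\bibitem{HM}
D. Hickerson and E. Mortenson, \emph{Hecke-type double sums, Appell-Lerch sums, and mock theta functions, I}, Proc. London Math. Soc. (3) {\bf 109} (2014), 382--422.

\bibitem{IRR}
\"O. Imamo\u{g}lu, M. Raum and O. Richter, \emph{Holomorphic projections and Ramanujan's mock theta functions}, Proc. Natl. Acad. Sci. USA {\bf 111} (2014), 3961--3967.

\bibitem{Kn}
M. Kneser, \emph{Darstellungsma{\ss}e indefiniter quadratischer Formen}, Math. Z. {\bf 77} (1961), 188--194.

\bibitem{LL}
J.-P. Labesse and R.P. Langlands, \emph{$L$-indistinguishability for $SL(2)$}, Canad. J. Math. {\bf 31} (1979), 726--785.

\bibitem{LO}
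J. Lovejoy and R. Osburn, \emph{$q$-hypergeometric double sums as mock theta functions}, Pacific J. Math. {\bf 264} (2013), 151--162.

\bibitem{Me}
M.H. Mertens, \emph{Eichler-Selberg type identities for mixed mock modular forms}, Adv. Math. {\bf 301} (2016), 359--382.

\bibitem{MZ}
E. Mortenson and S. Zwegers, \emph{The mixed mock modularity of certain duals of generalized quantum modular forms of Hikami and Lovejoy}, Adv. Math. {\bf 418} (2023), 108944.

\bibitem{OM}
O.T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, Berlin, 1963.

\bibitem{SP}
R. Schulze-Pillot, \emph{Thetareihen positiv definiter quadratischer Formen}, Invent. Math. {\bf 75} (1984), 283--299.

\bibitem{ST}
J.A. Shalika and S. Tanaka, \emph{On an explicit construction of a certain class of automorphic forms}, Amer. J. Math. {\bf 91} (1969), 1049--1076.

\bibitem{Za}
D. Zagier, \emph{Ramanujan's mock theta functions and their applications (after Zwegers and Ono-Bringmann)}, Ast\'erisque {\bf 326} (2009), 143--164.

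\bibitem{Zw}
S. Zwegers, \emph{Mock Theta Functions}, PhD Thesis, Universiteit Utrecht, 2002.

\end{thebibliography}
\end{document}
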